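\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]
\DeclareMathOperator{\core}{core}
\newcommand{\PP}{\mathcal P}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\begin{document}

\title{A proof of the equitable degenerate coloring conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every graph $G$ has an equitable partition into $r$ induced
$d$-degenerate subgraphs whenever $r\ge(\Delta(G)+1)/(d+1)$, as conjectured by
Zhang and Zhang (2021). The cases $d=0$ and $d=1$ are the Hajnal--Szemer\'edi
theorem and the recently proved equitable vertex arboricity conjecture. We also
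obtain the best possible degeneracy for classes of arbitrary prescribed sizes,
and we prove the list version of the conjecture up to one extra vertex per color.
\end{abstract}

\section{Introduction}
Graphs in this paper are finite and nonempty, with no loops or parallel edges.
Multigraphs may have parallel edges but no loops. A graph is
\emph{$d$-degenerate} if each of its nonempty subgraphs has a vertex of degree at
most $d$. A vertex coloring is \emph{$d$-degenerate} if each color class induces
such a graph or is empty. Thus the classes are independent sets when $d=0$ and
induce forests when $d=1$. A coloring with $r$ colors is \emph{equitable} if no
two of its $r$ class sizes differ by more than one. A \emph{$k$-list assignment}
$L$ gives each vertex $v$ a set $L(v)$ of $k$ colors, and an \emph{$L$-coloring}
takes the color of each vertex from its list.

Hajnal and Szemer\'edi~\cite{HS} proved that $r$ colors suffice for an equitable
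proper coloring when the maximum degree $\Delta(G)$ is less than $r$. Niu and
Zhang~\cite{NZ} recently proved that they suffice for an equitable partition into
induced forests when $\Delta(G)<2r$, which had been conjectured by Wu, Zhang, and
Li~\cite{WZL}. Both theorems are cases of the first part of a conjecture of Zhang
and Zhang~\cite{ZZ}.

\begin{conjecture}\label{conj:ZZ}
Let $d\ge0$ and $r\ge1$ be integers, and let $G$ be an $n$-vertex graph with
$\Delta(G)\le(d+1)r-1$. Then the following hold.
\begin{enumerate}
\item $G$ has an equitable $d$-degenerate coloring with $r$ colors.
\item For every $r$-list assignment $L$, the graph $G$ has a $d$-degenerate
$L$-coloring that uses each color at most $\lceil n/r\rceil$ times.
\end{enumerate}
\end{conjecture}

We prove part~(i) for all values of the parameters.

\begin{theorem}\label{thm:main}
Let $d\ge0$ and $r\ge1$ be integers. Every graph $G$ with
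$\Delta(G)\le(d+1)r-1$ has an equitable $d$-degenerate coloring with $r$ colors.
\end{theorem}

\noindent The complete graph on $(d+1)r+1$ vertices shows that the degree bound
cannot be raised. Our argument also allows the class sizes to be chosen freely.

\begin{theorem}\label{thm:sizes}
Let $G$ be an $n$-vertex graph with $\Delta(G)\le\Delta$, and let $n_1,\dots,n_r$
be positive integers with sum $n$. Then $V(G)$ has a partition $V_1,\dots,V_r$
such that, for every $i$, we have $|V_i|=n_i$ and $G[V_i]$ is
$(\lceil(\Delta+1)n_i/n\rceil-1)$-degenerate.
\end{theorem}

\noindent When $\Delta+1$ divides $n$, this is best possible for every class and
every choice of sizes. Indeed, in a disjoint union of copies of $K_{\Delta+1}$,
any $n_i$ vertices include a clique of order $\lceil(\Delta+1)n_i/n\rceil$.

We do not prove part~(ii) of the conjecture in full. We prove it with an additive
error of one in general, and without error in two cases.

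\begin{theorem}\label{thm:list}
Let $d\ge0$ and $k\ge1$ be integers, let $G$ be an $n$-vertex graph with
$\Delta(G)\le(d+1)k-1$, and let $L$ be a $k$-list assignment. Let $\pi(c)$ be the
number of vertices whose lists contain the color $c$.
\begin{enumerate}
\item $G$ has a $d$-degenerate $L$-coloring that uses each color $c$ at most
$\lceil\pi(c)/k\rceil+1$ times, and hence at most $\lceil n/k\rceil+1$ times.
\item If $n\equiv1\pmod k$, or if $\Delta(G)\le(d+1)k-2$ and $n\ge(d+1)k^3$, then
$G$ has a $d$-degenerate $L$-coloring that uses each color at most
$\lceil n/k\rceil$ times.
\end{enumerate}
\end{theorem}

\noindent The bound $\lceil\pi(c)/k\rceil+1$ cannot be lowered to
$\lceil\pi(c)/k\rceil$. An example is given at the end of
Section~\ref{sec:list}.

\subsection*{Related work}

The closest earlier results concern forests. Gao, Lo, and Shan~\cite{GLS} proved
the case $d=1$ of Theorem~\ref{thm:main} for $r\ge(\Delta+2)/2$ and
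$n\ge3\Delta^4$, where $\Delta$ bounds the degrees, and they also studied
$d$-degenerate classes. The whole case $d=1$ was settled by Niu and
Zhang~\cite{NZ}, and another proof was given by Gao and Shan~\cite{GS}. The latter
proof permits one vertex of degree up to $2\Delta$, a refinement that our theorems
do not include. Both proofs analyze the paths joining three neighbors of a vertex
in a tree, a step that is specific to forests. Equitable partitions of degenerate
graphs into subgraphs of smaller degeneracy were studied by Kostochka, Nakprasit,
and Pemmaraju~\cite{KNP}.

For proper colorings, Kierstead and Kostochka~\cite{KK} gave a short proof of the
Hajnal--Szemer\'edi theorem, and DeBiasio~\cite{DeB} recently gave one based on an
extremal cut. Birken~\cite{Bir} extended the theorem to prescribed unequal class
sizes, proving a conjecture of Kuchukova, Perkins, and Povill. This corresponds to
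the case of Theorem~\ref{thm:sizes} in which every $n_i$ is at most
$n/(\Delta+1)$.

Conjecture~\ref{conj:ZZ}(ii) is due to Kostochka, Pelsmajer, and West~\cite{KPW}
for $d=0$ and to Zhang~\cite{Zlist} for $d=1$. For $d=0$, Kierstead and
Kostochka~\cite{KKlist} verified it when $\Delta(G)\le7$. They also showed that
lists of size $\Delta+2$ suffice when $n\ge\Delta^3$. The second case of
Theorem~\ref{thm:list}(ii) is an analogue of this result for every $d$. Grace and
Mudrock~\cite{GM} obtained proper list colorings that use each color
$\lfloor\pi(c)/k\rfloor$ or $\lceil\pi(c)/k\rceil$ times when $k$ is at least the
maximum degree plus the degeneracy, and Mudrock~\cite{Mud} showed that this many
colors can be necessary. Results for $d\ge1$ on special graph classes appear
in~\cite{DFS,KMP,ZZ,Zlist}.

Our proofs rely on none of these theorems, but they use earlier ideas. Moving
vertices along a directed path of color classes is the basic operation
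in~\cite{KK} and in~\cite{GLS,GS,NZ}. The lexicographic choice in
Section~\ref{sec:final}, in which vertices wait until their conflicts are removed,
is in the spirit of Haxell's alternating-tree argument~\cite{Hax}. Exchanges inside
a class that still contains a conflict also occur in~\cite[Lemma~2.2]{DeB}.

\vspace{2mm}\noindent\textbf{Organization:}
Section~\ref{sec:cores} reduces Theorems~\ref{thm:main} and~\ref{thm:sizes} to a
statement on multigraphs and sets up the recoloring tools.
Section~\ref{sec:small} shows that a small family of classes can always be
completed from a large set of uncolored vertices. Section~\ref{sec:flags}
introduces a structure that absorbs both small and large families, and
Section~\ref{sec:final} uses it to finish the proof. Section~\ref{sec:list} proves
Theorem~\ref{thm:list}.

\vspace{2mm}\noindent\textbf{Notations:}
We put $[r]=\{1,\dots,r\}$. For a vertex set $U$, we abbreviate $U\cup\{v\}$ and
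$U\setminus\{v\}$ to $U+v$ and $U-v$. The number of edges from $v$ to $U$, counted
with multiplicity, is $d_U(v)$. The largest number of edges joining $v$ to a single
vertex is $\mu(v)$.

\section{Cores and movable vertices}\label{sec:cores}

We prove the following statement. Parallel edges are needed only for the case of
Theorem~\ref{thm:main} in which $r$ does not divide the order.

\begin{theorem}\label{thm:multi}
Let $\rho>0$ be real, and let $n_1,\dots,n_r$ be positive integers with sum $n$.
Let $G$ be an $n$-vertex multigraph with
\begin{equation}\label{eq:degree}
d_G(v)+\mu(v)\le\rho n\qquad(v\in V(G)).
\end{equation}
Then $V(G)$ has a partition $V_1,\dots,V_r$ such that $|V_i|=n_i$ and every
nonempty set $K\subseteq V_i$ contains a vertex $v$ with $d_K(v)<\rho n_i$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:sizes} from
Theorem~\ref{thm:multi}]
For Theorem~\ref{thm:sizes}, take $\rho=(\Delta+1)/n$.

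For Theorem~\ref{thm:main}, write $|V(G)|=rs-p$ with $0\le p<r$. Add $p$ new
vertices and join every two of them by $d+1$ parallel edges. The resulting
multigraph has $rs$ vertices and satisfies~\eqref{eq:degree} with $\rho=(d+1)/s$.
Apply Theorem~\ref{thm:multi} with $n_1=\dots=n_r=s$. Since $\rho n_i=d+1$, no
class contains two new vertices. Deleting the new vertices leaves $d$-degenerate
classes of sizes $s$ and $s-1$.
\end{proof}

Fix a threshold $\tau>0$. The \emph{core} of a vertex set $U$, denoted by
$\core(U)$, is the union of all $K\subseteq U$ such that $d_K(v)\ge\tau$ for every
$v\in K$. This union is itself such a set. We call $U$ \emph{good} if its core is
empty. A vertex $v\notin U$ is \emph{movable to $U$} if $v\notin\core(U+v)$. Here
$U$ is not required to be good.

\begin{lemma}\label{lem:core}
The following hold for every threshold $\tau>0$.
\begin{enumerate}
\item If $\core(U')\subseteq U$, and in particular if $U'\subseteq U$, then
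$\core(U')\subseteq\core(U)$.
\item If $v$ is movable to $U$ and $U'\subseteq U$, then $v$ is movable to $U'$
and $\core(U'+v)=\core(U')$.
\item If $v\notin U$ is not movable to $U$, then $d_U(v)\ge\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (iii) follow from the definition of the core. In (ii), we have
$\core(U'+v)\subseteq\core(U+v)$ by (i), so $v\notin\core(U'+v)$. Hence
$\core(U'+v)\subseteq U'$, and (i) gives the equality.
\end{proof}

Until the end of Section~\ref{sec:final}, let $G$, $\rho$, and $n_1,\dots,n_r$ be
as in Theorem~\ref{thm:multi}. Color $i$ has threshold $\rho n_i$, and $\core_i$
denotes the corresponding core. For a class of color $i$, the words good and
movable refer to this threshold. For $I\subseteq[r]$, put $n(I)=\sum_{i\in I}n_i$.
A set is \emph{$I$-colorable} if it has a partition into good classes $V_i$,
$i\in I$, with $|V_i|=n_i$. In particular, the empty set is
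$\varnothing$-colorable. Our goal is to show that $V(G)$ is $[r]$-colorable.

Let $V_i$, $i\in J$, be disjoint good classes with $|V_i|=n_i$, and let $q$ be a
vertex outside them. A color $i\in J$ is \emph{reachable from $q$} if there are
distinct colors $i_1,\dots,i_t=i$ in $J$ such that $q$ is movable to $V_{i_1}$ and,
for each $h<t$, some vertex of $V_{i_h}$ is movable to $V_{i_{h+1}}$.

\begin{lemma}\label{lem:reach}
Let $S$ be the set of colors in $J$ reachable from $q$, and put
$U=\bigcup_{i\in S}V_i$.
\begin{enumerate}
\item The set $(U+q)-v$ is $S$-colorable for every $v\in U+q$.
\item We have $d_{V_i}(v)\ge\rho n_i$ for all $v\in U$ and $i\in J\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear for $v=q$. If $v\in V_i$ with $i\in S$, take $i_1,\dots,i_t=i$ as
above. Put $v_0=q$ and $v_t=v$, and for $0<h<t$ choose $v_h\in V_{i_h}$ movable to
$V_{i_{h+1}}$. Replace each $V_{i_h}$ by $V_{i_h}-v_h+v_{h-1}$. The new classes are
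good by Lemma~\ref{lem:core}(ii). In (ii), the vertex $v$ is not movable to $V_i$,
since $i$ is not reachable. Now apply Lemma~\ref{lem:core}(iii).
\end{proof}

We next choose a vertex that can be brought closer to entering a given class. Fix
a color $c$, a vertex set $B$, and a number $\beta\ge0$. A vertex $w\notin B$ is
\emph{light} if $d_B(w)\le\rho\beta$. Let $W$ be a set disjoint from $B$. A vertex
$x\in B$ is a \emph{candidate for $W$}, with respect to $(c,B,\beta)$, if fewer
than $\rho n_c$ edges join $x$ to light vertices of $\core_c(W+x)$. Lightness does
not depend on $W$. Hence $x$ remains a candidate when $W$ is replaced by a set $W'$
disjoint from $B$ with $\core_c(W'+x)\subseteq\core_c(W+x)$.

\begin{lemma}\label{lem:candidate}
Let $c$, $B$, $\beta$, and $W$ be as above.
\begin{enumerate}
\item If $\beta|W|<n_c|B|$, then $B$ contains a candidate for $W$.
\item Let $V_i$, $i\in J$, be classes disjoint from each other and from $W\cup B$.
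Put $Z=W\cup B\cup\bigcup_{i\in J}V_i$, and suppose that
\[
d_Z(w)+\mu(w)\le\rho\bigl(n_c+\beta+n(J)\bigr)\qquad(w\in W).
\]
If a candidate $x$ is not movable to $W$ in color $c$, then some vertex
$q\in W\cap\core_c(W+x)$ is movable to one of the classes $V_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), at most $\rho\beta|W|<\rho n_c|B|$ edges join $B$ to light vertices of $W$.
Some vertex of $B$ is therefore incident with fewer than $\rho n_c$ of them.

In (ii), put $K=\core_c(W+x)$. Since $x\in K$, we have $d_K(x)\ge\rho n_c$. As $x$
is a candidate, some $q\in K-x$ is not light. Thus $d_B(q)>\rho\beta$. Also,
$d_K(q)\ge\rho n_c$ gives $d_W(q)\ge\rho n_c-\mu(q)$. It follows that
\[
\sum_{i\in J}d_{V_i}(q)=d_Z(q)-d_W(q)-d_B(q)<\rho\,n(J).
\]
Hence $J$ is nonempty and $d_{V_i}(q)<\rho n_i$ for some $i\in J$. By
Lemma~\ref{lem:core}(iii), $q$ is movable to $V_i$.
\end{proof}

\section{Completing a small family of classes}\label{sec:small}

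A \emph{near-$I$-coloring} of a set is a partition into good classes $V_i$,
$i\in I$, such that $|V_c|=n_c-1$ for one color $c$ and $|V_i|=n_i$ for all others.
We call $c$ the \emph{short} color. The next lemma fills the missing place with a
vertex from a set $B$. It will be applied with $\ell=0$. The parameter $\ell$
counts vertices of $B$ that are lost during the induction.

\begin{lemma}\label{lem:small}
Let $I\subseteq[r]$ be nonempty and put $m=\max_{i\in I}n_i$. Let $\beta$ and
$\ell$ be nonnegative integers, and let $A$ and $B$ be disjoint vertex sets such
that
\begin{equation}\label{eq:small}
n(I)+\ell m\le\beta,\qquad |B|\ge\beta-\ell,
\end{equation}
and
\begin{equation}\label{eq:smalldegree}
d_{A\cup B}(v)+\mu(v)\le\rho\bigl(n(I)+\beta\bigr)\qquad(v\in A\cup B).
\end{equation}
If $A$ has a near-$I$-coloring, then $A+x$ is $I$-colorable for some $x\in B$.
\end{lemma}

\begin{proof}
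Take a counterexample with $|I|$ minimum. Given a near-$I$-coloring of $A$ and a
set $J\subseteq I$, write $A_J$ for the union of the classes with colors in $J$.

\medskip\noindent\textbf{Claim 1.}
In any near-$I$-coloring of $A$, if $J$ is a proper subset of $I$ containing the
short color, then $A_J+y$ is $J$-colorable for some $y\in A\setminus A_J$.

\smallskip\noindent\emph{Proof of Claim 1.}
Apply the lemma to the colors $J$ and the sets $A_J$ and $B\cup(A\setminus A_J)$,
with parameters $\beta+n(I\setminus J)$ and $\ell$. Since
$|A\setminus A_J|=n(I\setminus J)$, conditions \eqref{eq:small}
and~\eqref{eq:smalldegree} still hold. We obtain a vertex $y$ such that $A_J+y$ is
$J$-colorable. If $y$ were in $B$, the classes with colors in $I\setminus J$ would
complete an $I$-coloring of $A+y$. Thus $y\in A\setminus A_J$.

\medskip\noindent\textbf{Claim 2.}
Every color of $I$ is short in some near-$I$-coloring of $A$. In any
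near-$I$-coloring of $A$, no vertex of $B$ is movable to any class.

\smallskip\noindent\emph{Proof of Claim 2.}
Fix a near-$I$-coloring. A vertex of $B$ movable to the short class would complete
the coloring. Let $i$ be a color that is not short. Claim~1 with
$J=I\setminus\{i\}$ gives a near-$I$-coloring whose short class is $V_i-y$ for some
$y\in V_i$. A vertex of $B$ movable to $V_i$ would be movable to $V_i-y$ and would
complete this coloring. This proves Claim~2.

\medskip
Choose $c\in I$ with $n_c=m$. By~\eqref{eq:small}, $\ell m<\beta$, and so
\[
\beta(m-1)<m(\beta-\ell)\le m|B|.
\]
By Claim~2 and Lemma~\ref{lem:candidate}(i), there are a near-$I$-coloring with
short color $c$ and a candidate $x$ for its class $C=V_c$, with respect to
$(c,B,\beta)$. Choose the coloring and $x$ so that $K=\core_c(C+x)$ is as small as
possible.

By Claim~2, $x$ is not movable to $C$. Lemma~\ref{lem:candidate}(ii) gives a vertex
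$q\in C\cap K$ movable to another class. Let $S$ be the set of colors in
$I\setminus\{c\}$ reachable from $q$. Then $S$ is nonempty. Put $U=A_S$ and
$J=I\setminus S$.

Suppose that some $y\in U$ is movable to $C+x$ in color $c$. Color $(U+q)-y$ by
Lemma~\ref{lem:reach}(i), and replace $C$ by $C'=C-q+y$. By
Lemma~\ref{lem:core}, $C'$ is good and
\[
\core_c(C'+x)=\core_c(C-q+x)\subseteq K-q.
\]
Thus $x$ is a candidate for $C'$ with a smaller core, contrary to our choice. Hence
every vertex of $U$ sends at least $\rho n_c$ edges to $C+x$.

Together with Lemma~\ref{lem:reach}(ii), this shows that every vertex of $U$ sends
at least $\rho\,n(J)$ edges to $A_J+x$. By Claim~2, so does every vertex of $B-x$.
Therefore~\eqref{eq:smalldegree} gives
\begin{equation}\label{eq:reduced}
d_{U\cup(B-x)}(v)+\mu(v)\le\rho\bigl(n(S)+\beta\bigr)\qquad(v\in U\cup(B-x)).
\end{equation}

By Claim~1, $A_J+y$ is $J$-colorable for some $y\in U$. The set $U-y$ has a
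near-$S$-coloring. Since $c\notin S$, we have
\[
n(S)+(\ell+1)\max_{i\in S}n_i\le n(I)-m+(\ell+1)m\le\beta,
\qquad |B-x|\ge\beta-(\ell+1).
\]
By~\eqref{eq:reduced} and the minimality of $|I|$, the lemma applies to $S$, $U-y$,
and $B-x$, with parameters $\beta$ and $\ell+1$. It gives $x'\in B-x$ such that
$U-y+x'$ is $S$-colorable. Combining the two colorings shows that $A+x'$ is
$I$-colorable, a contradiction.
\end{proof}

\section{Colorings with several uncolored vertices}\label{sec:flags}

In the final argument, a vertex $q$ may reach a family of classes too large for
Lemma~\ref{lem:small}. We will then uncolor $q$ and all these classes. This can
happen repeatedly, so we need to record how the uncolored vertices can later be
colored again.

A \emph{chain} of length $j\ge0$ is a sequence $F=((O_1,I_1),\dots,(O_j,I_j))$ such
that
\[
O_1\subseteq\dots\subseteq O_j\subseteq V(G),\qquad
I_1\subseteq\dots\subseteq I_j\subseteq[r],\qquad
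|O_h|=n(I_h)+h\quad(h\in[j]).
\]
Put $O_0=I_0=\varnothing$. The \emph{top} of $F$ is $(O_j,I_j)$, so its vertex set
exceeds the total capacity of its colors by $j$. For $j\ge1$, let $F^-$ be the
chain obtained by deleting the last pair. For distinct chains $F$ and $F'$ of the
same length, write $F'\succ F$ if $n(I'_p)>n(I_p)$ at the first index $p$ for which
$(O'_p,I'_p)\ne(O_p,I_p)$. Write $F'\succeq F$ if $F'\succ F$ or $F'=F$.

We define \emph{flags} by induction on their length. The empty chain is a flag. A
chain $F$ of length $j\ge1$ is a flag if $F^-$ is a flag and, for every $v\in O_j$,
there is a flag $F'\succeq F^-$ of length $j-1$ whose top $(O',I')$ satisfies
\begin{equation}\label{eq:reduction}
O'\subseteq O_j-v,\qquad I'\subseteq I_j,\qquad
(O_j-v)\setminus O'\text{ is $(I_j\setminus I')$-colorable}.
\end{equation}
We call $F'$ a \emph{reduction of $F$ at $v$}. For example,
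$((\{z\},\varnothing))$ is a flag of length one for every vertex $z$.

\begin{lemma}\label{lem:flag}
Let $F$ be a flag of length $j$ with top $(O,I)$. Let $S\subseteq[r]\setminus I$
and $R\subseteq V(G)\setminus O$.
\begin{enumerate}
\item Suppose that $j\ge1$, that $R$ is $S$-colorable, and that for every $v\in R$
there is $x\in O$ such that $R-v+x$ is $S$-colorable. Then replacing the top of $F$
by $(O\cup R,I\cup S)$ gives a flag.
\item Suppose that $n(S)>n(I)$, that $|R|=n(S)+1$, and that $R-v$ is $S$-colorable
for every $v\in R$. Then appending $(O\cup R,I\cup S)$ to $F$ gives a flag.
\end{enumerate}
\end{lemma}

\begin{proof}
In both parts the new sequence is a chain, and deleting its last pair leaves a
flag. It remains to find a reduction at each $v\in O\cup R$.

Consider (i). If $v\in O$, take a reduction of $F$ at $v$ and use the colors $S$ on
$R$. If $v\in R$, choose $x$ as in the hypothesis, take a reduction of $F$ at $x$,
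and use the colors $S$ on $R-v+x$. In each case~\eqref{eq:reduction} holds for the
new chain.

We prove (ii) by induction on $j$. If $v\in R$, then $F$ itself is a reduction at
$v$. This covers $j=0$. Now let $v\in O$, and take a reduction $F'$ of $F$ at $v$,
with top $(O',I')$. Since $n(S)>n(I)\ge n(I')$, the induction hypothesis shows that
appending $(O'\cup R,I'\cup S)$ to $F'$ gives a flag $F''$ of length $j$.

We have $F''\succ F$. This is immediate if $F'\succ F^-$. If $F'=F^-$, it follows
from $n(I'\cup S)\ge n(S)>n(I)$. Finally,
\[
\bigl((O\cup R)-v\bigr)\setminus(O'\cup R)=(O-v)\setminus O',
\qquad (I\cup S)\setminus(I'\cup S)=I\setminus I'.
\]
By~\eqref{eq:reduction} for $F'$, the first set can be colored with the second. Thus
$F''$ is a reduction of the new chain at $v$.
\end{proof}

\section{The final recoloring}\label{sec:final}

We prove Theorem~\ref{thm:multi} by induction on the number of edges. If there are
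none, every set is good. Otherwise, choose a vertex $z$ incident with an edge.
Delete all edges at $z$ and apply the induction hypothesis. After relabeling the
colors, we may assume that $z$ receives color $r$. Removing $z$ gives a
near-$[r]$-coloring of $V(G)-z$ in $G$ with short color $r$.

A \emph{configuration} of length $j\ge0$ consists of the following.
\begin{enumerate}
\item A flag $F=((O_1,I_1),\dots,(O_j,I_j))$ with $r\notin I_j$. We put
$\beta_h=n(I_h)$.
\item A partition of $V(G)\setminus O_j$ into good classes $V_i$,
$i\in[r]\setminus I_j$, with $|V_i|=n_i$ for $i\ne r$. The classes with $i\ne r$
and their colors are called \emph{full}. We put $C=V_r$.
\item Sets $\varnothing=X_0\subseteq X_1\subseteq\dots\subseteq X_j$ such that each
level $h\in[j]$ is of one of two types. It is \emph{idle} if $X_h=X_{h-1}$. It is
\emph{active} if $X_h=X_{h-1}+x_h$, where $x_h$ is a candidate for $C\cup X_{h-1}$
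with respect to $(r,O_h\setminus X_{h-1},\beta_h)$.
\end{enumerate}
Counting vertices gives
\begin{equation}\label{eq:sizes}
|C|=n_r-j,\qquad |O_j|=\beta_j+j,\qquad X_h\subseteq O_h,\qquad |X_h|\le h.
\end{equation}
The vertices of $X_j$ are uncolored and are waiting to enter $C$. Movability to a
set $C\cup X_h$ always refers to color $r$.

Put $K_h=\core_r(C\cup X_h)$. Let $\gamma_h=-|K_h|$ if level $h$ is active, and let
$\gamma_h=-\infty$ if it is idle. The \emph{score} of the configuration is the
sequence
\[
(\beta_1,\gamma_1,\beta_2,\gamma_2,\dots,\beta_j,\gamma_j,+\infty,+\infty,\dots).
\]
The flag $((\{z\},\varnothing))$, with its only level idle, gives a configuration.
By~\eqref{eq:sizes}, $j\le n_r$, so there are finitely many configurations. Choose
one whose score is lexicographically largest. If $j=0$, its partition proves the
theorem. Assume from now on that $j\ge1$.

\begin{lemma}\label{lem:noenlarge}
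Let $S$ be a nonempty set of full colors and put $U=\bigcup_{i\in S}V_i$. Then
there is $v\in U$ such that $U-v+x$ is $S$-colorable for no $x\in O_j$. In
particular, no vertex of $O_j$ is movable to a full class.
\end{lemma}

\begin{proof}
If there is no such $v$, then by Lemma~\ref{lem:flag}(i) we may replace the top of
$F$ by $(O_j\cup U,I_j\cup S)$. Keep the remaining classes and the levels below
$j$, and make level $j$ idle. This increases $\beta_j$ and preserves all earlier
entries of the score, a contradiction.

If $x\in O_j$ were movable to a full class $V_i$, then $V_i-v+x$ would be good for
every $v\in V_i$. This contradicts the first assertion with $S=\{i\}$.
\end{proof}

\begin{lemma}\label{lem:nopull}
No vertex of $O_j\setminus X_{j-1}$ is movable to $C\cup X_{j-1}$.
\end{lemma}

\begin{proof}
Suppose that $v$ is such a vertex. Take a reduction $F'$ of $F$ at $v$, with top
$(O',I')$. Replace $C$ by the good set $C+v$, keep the full classes, and color
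$(O_j-v)\setminus O'$ with the colors $I_j\setminus I'$ by~\eqref{eq:reduction}.
This gives the partition required for the flag $F'$.

Let $p$ be the first index at which $F'$ and $F^-$ differ, and put $p=j$ if they
are equal. Keep $X_h$ for $h<p$, and make all later levels of $F'$ idle. For $h<p$,
the pair $(O_h,I_h)$ is unchanged, and Lemma~\ref{lem:core}(ii) gives
$\core_r((C+v)\cup X_h)=K_h$. Hence the candidates at these levels remain
candidates, and we have a configuration of length $j-1$.

Its score agrees with the old score before the entry $\beta_p$. If $p<j$, that entry
increases because $F'\succ F^-$. If $p=j$, it becomes $+\infty$. Both cases
contradict the choice of the configuration.
\end{proof}

Put $W=C\cup X_{j-1}$ and $B=O_j\setminus X_{j-1}$. By~\eqref{eq:sizes},
\[
|W|\le n_r-1,\qquad |B|\ge\beta_j+1.
\]
Lemma~\ref{lem:candidate}(i) therefore gives a candidate for $W$ with respect to
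$(r,B,\beta_j)$. It follows that level $j$ is active, since otherwise this
candidate would raise $\gamma_j$ from $-\infty$.

By Lemma~\ref{lem:nopull}, $x_j$ is not movable to $W$. The sets $W$ and $B$ and
the full classes partition $V(G)$. Thus~\eqref{eq:degree} is the degree hypothesis
of Lemma~\ref{lem:candidate}(ii), with $J$ the set of full colors. We obtain a
vertex $q\in W\cap K_j$ that is movable to a full class. By
Lemma~\ref{lem:noenlarge}, $q\notin O_j$, so $q\in C$. Let $S$ be the nonempty set
of full colors reachable from $q$, and put $U=\bigcup_{i\in S}V_i$.

\begin{lemma}\label{lem:stuck}
No vertex of $U$ is movable to $C\cup X_j$, and $n(S)\le\beta_j$.
\end{lemma}

\begin{proof}
Suppose first that $y\in U$ is movable to $C\cup X_j$. Keep the flag, recolor
$(U+q)-y$ with the colors $S$ by Lemma~\ref{lem:reach}(i), and replace $C$ by
$C'=C-q+y$.

Suppose instead that $n(S)>\beta_j$. By Lemma~\ref{lem:reach}(i), we may apply
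Lemma~\ref{lem:flag}(ii) with $R=U+q$. Append $(O_j\cup R,I_j\cup S)$ to $F$ as an
idle level, keep the full classes with colors outside $S$, and replace $C$ by
$C'=C-q$.

In both cases, keep $X_1,\dots,X_j$. By Lemma~\ref{lem:core}, $C'$ is good and
\[
\core_r(C'\cup X_h)=\core_r((C-q)\cup X_h)\subseteq K_h-q\qquad(h\in[j]).
\]
Hence all candidates remain candidates, and we again have a configuration. The
entries $\beta_1,\dots,\beta_j$ are unchanged, and none of
$\gamma_1,\dots,\gamma_j$ decreases. Since $q\in K_j$ and level $j$ is active,
$\gamma_j$ increases. The new score is therefore larger, a contradiction.
\end{proof}

Put $B'=O_j\setminus X_j$, so that $|B'|\ge\beta_j$ by~\eqref{eq:sizes}. Consider a
vertex of $U\cup B'$. By Lemmas~\ref{lem:reach}(ii) and~\ref{lem:noenlarge}, it
sends at least $\rho n_i$ edges to $V_i$ for every full color $i\notin S$. By
Lemmas~\ref{lem:nopull} and~\ref{lem:stuck}, it sends at least $\rho n_r$ edges to
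$C\cup X_j$. These sets are disjoint from each other and from $U\cup B'$, and their
thresholds add up to $\rho(n-n(S)-\beta_j)$. Hence~\eqref{eq:degree} gives
\[
d_{U\cup B'}(w)+\mu(w)\le\rho\bigl(n(S)+\beta_j\bigr)\qquad(w\in U\cup B').
\]

Let $v\in U$ be arbitrary. The set $U-v$ has a near-$S$-coloring, and
$n(S)\le\beta_j$ by Lemma~\ref{lem:stuck}. Apply Lemma~\ref{lem:small} to $S$,
$U-v$, and $B'$, with $\beta=\beta_j$ and $\ell=0$. It gives $x\in B'\subseteq O_j$
such that $U-v+x$ is $S$-colorable. This contradicts Lemma~\ref{lem:noenlarge}.
Thus $j=0$, which proves Theorem~\ref{thm:multi} and with it
Theorems~\ref{thm:main} and~\ref{thm:sizes}.\hfill$\square$

\section{Coloring from lists}\label{sec:list}

Lemma~\ref{lem:small} is not available for lists, since the vertices of $B$ may
lack the colors of the family being completed. Instead, we use one spare place in
each full class to pay for one waiting vertex.

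In this section $G$ is an $n$-vertex graph with maximum degree $\Delta$, and all
cores have the integer threshold $D=d+1$. Thus good sets are exactly those that can
be classes of a $d$-degenerate coloring. Let $L$ assign finite lists to the
vertices, let $\PP$ be their union, and give each $c\in\PP$ a positive integer
capacity $s_c$. For $J\subseteq\PP$, put
\[
s(J)=\sum_{c\in J}s_c,\qquad
g_J(w)=\max\bigl\{0,\ \Delta+1-D\,|L(w)\setminus J|\bigr\}.
\]
A coloring of a set $A$ with classes $V_c$ is \emph{admissible} if each $V_c$ is
good, has at most $s_c$ vertices, and consists of vertices whose lists contain $c$.

\begin{theorem}\label{thm:hall}
Suppose that
\begin{equation}\label{eq:hall}
D\sum_{x\in B}|L(x)\setminus J|>\sum_{w\in V(G)\setminus B}g_J(w)
\end{equation}
for every $J\subseteq\PP$ with $s(J)<n$ and every $B\subseteq V(G)$ with
$|B|=s(J)-|J|+1$. Then $V(G)$ has an admissible coloring.
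\end{theorem}

Note that~\eqref{eq:hall} remains true when $B$ is enlarged. The theorem follows by
applying the next lemma repeatedly with $J=\varnothing$ and with $O$ consisting of
one uncolored vertex.

\begin{lemma}\label{lem:list}
Assume the hypothesis of Theorem~\ref{thm:hall}. Let $J\subseteq\PP$, and let $A$
and $O$ be disjoint vertex sets with $|O|=s(J)+1$. Let $(V_c)_{c\notin J}$ be an
admissible coloring of $A$. Let $X_c$, $c\notin J$, be disjoint subsets of $O$ with
at most $|J|$ vertices in total, such that $c\in L(x)$ for each $x\in X_c$. Then,
for some $y\in O$, the set $A+y$ has an admissible coloring $(V'_c)_{c\notin J}$
with
\begin{equation}\label{eq:safe}
V'_c\cap X_c=\varnothing,\qquad
\core(V'_c\cup X_c)\subseteq\core(V_c\cup X_c)\qquad(c\notin J).
\end{equation}
\end{lemma}

\begin{proof}
Take a counterexample with $|J|$ maximum. Put $X=\bigcup_{c\notin J}X_c$ and
$B=O\setminus X$. Then $s(J)<n$ and $|B|\ge s(J)-|J|+1$, so~\eqref{eq:hall} holds
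for $B$. The sets $V_c\cup X_c$ are disjoint from each other and from $B$. Hence
some color $c\notin J$ satisfies
\[
D\,\bigl|\{x\in B:c\in L(x)\}\bigr|>\sum_{w\in V_c\cup X_c}g_J(w).
\]
In this proof, call $w\notin B$ \emph{light} if $d_B(w)\le g_J(w)$. The last
inequality gives $x\in B$ with $c\in L(x)$ that has fewer than $D$ light neighbors
in $V_c\cup X_c$. Fix $c$ and $x$.

Consider the admissible colorings $(V'_e)_{e\notin J}$ of $A$ that
satisfy~\eqref{eq:safe} for all colors and have
$\core((V'_c\cup X_c)+x)\subseteq\core((V_c\cup X_c)+x)$. Each of them is again a
counterexample. Choose one for which $\core((V'_c\cup X_c)+x)$ is smallest, rename
it $(V_e)_{e\notin J}$, and put $K=\core((V_c\cup X_c)+x)$. The vertex $x$ has
fewer than $D$ light neighbors in $K$.

\medskip\noindent\textbf{Claim.}
If $e\notin J$, $v\in O\setminus X_e$, and $e\in L(v)$, then $v$ is not movable to
$V_e\cup X_e$.

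\smallskip\noindent
Suppose that it is. If $|V_e|<s_e$, adding $v$ to $V_e$ gives the conclusion of the
lemma. If $|V_e|=s_e$, apply the lemma to $J\cup\{e\}$, $A\setminus V_e$, and
$O\cup V_e$, keeping the sets $X_f$ for $f\ne e$. It colors one more vertex
$y\in O\cup V_e$. If $y\in O$, give color $e$ to $V_e$. If $y\in V_e$, give color
$e$ to $V_e-y+v$. By Lemma~\ref{lem:core}, either case gives the conclusion of the
lemma. This proves the claim.

\medskip
By the claim, $x\in K$. Thus $x$ has at least $D$ neighbors in $K$, and one of
them, say $q$, is not light. We have
\[
d_{V_c\cup X_c}(q)\ge D-1,\qquad d_B(q)\ge\Delta+2-D\,|L(q)\setminus J|.
\]
Hence $q$ has at most $D(|L(q)\setminus J|-1)-1$ neighbors in the sets
$V_e\cup X_e$ with $e\notin J\cup\{c\}$. Since $c\in L(q)\setminus J$, there is a
color $e\in L(q)\setminus(J\cup\{c\})$ with $d_{V_e\cup X_e}(q)<D$. Then $q$ is
movable to $V_e\cup X_e$. By the claim, $q\notin X_c$, so $q\in V_c$.

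If $|V_e|<s_e$, moving $q$ to $V_e$ makes $K$ smaller and enlarges no core,
contrary to our choice. Thus $|V_e|=s_e$. Apply the lemma to $J\cup\{e\}$,
$A\setminus V_e$, and $O\cup V_e$, with $X_c+x$ in place of $X_c$ and with $X_f$
unchanged for $f\ne c,e$. These sets have at most $|J|+1$ vertices in total. We
obtain $y\in O\cup V_e$ and an admissible coloring $(V'_f)$ of
$(A\setminus V_e)+y$ that satisfies~\eqref{eq:safe} for $f\ne c,e$ and has
\[
V'_c\cap(X_c+x)=\varnothing,\qquad \core((V'_c\cup X_c)+x)\subseteq K.
\]
It follows that $\core(V'_c\cup X_c)\subseteq K-x\subseteq V_c\cup X_c$. By
Lemma~\ref{lem:core}(i), \eqref{eq:safe} holds for $c$ as well.

If $y\in O$, putting $V'_e=V_e$ gives the conclusion of the lemma. Hence
$y\in V_e$. Remove $q$ from the class $V'_f$ that contains it, and put
$V'_e=V_e-y+q$. By Lemma~\ref{lem:core}, this is an admissible coloring of $A$
satisfying~\eqref{eq:safe}. In it, $\core((V'_c\cup X_c)+x)\subseteq K-q$, contrary
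to the choice of $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
We verify~\eqref{eq:hall}. Since $\Delta+1\le Dk$, we have
$g_J(w)\le D|L(w)\cap J|$ for all $w$.

For (i), take $s_c=\lceil\pi(c)/k\rceil+1$. Then
$k|B|=k+\sum_{c\in J}k(s_c-1)>\sum_{c\in J}\pi(c)$, and hence
\[
D\sum_{x\in B}|L(x)\setminus J|-\sum_{w\notin B}g_J(w)
\ge D\Bigl(k|B|-\sum_{c\in J}\pi(c)\Bigr)>0.
\]

For (ii), take $s_c=s=\lceil n/k\rceil$ for all $c$, and put $b=|J|$. Since
$bs<n\le ks$, we have $b<k$. Also $|B|=b(s-1)+1$, so the left side
of~\eqref{eq:hall} is at least $D(k-b)(b(s-1)+1)$. If $n\equiv1\pmod k$, then
$n=k(s-1)+1$ and $n-|B|=(k-b)(s-1)$. The right side is then at most
$Db(k-b)(s-1)$, which is smaller.

Finally, suppose that $\Delta\le Dk-2$ and $n\ge Dk^3$. If $b=0$, the right side is
zero. If $b\ge1$, then $g_J(w)\le Db-1$ and $n-|B|\le(k-b)s+b-1$. The left side
exceeds the right side by at least
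\[
D(k-b)(bs-b+1)-(Db-1)\bigl((k-b)s+b-1\bigr)=(k-b)s-(b-1)(Dk-1).
\]
This is positive because $s\ge Dk^2$ and $b<k$.
\end{proof}

The additive term in Theorem~\ref{thm:list}(i) is needed already for $d=0$ and
$k=3$. The following graph belongs to the family used by Mudrock~\cite{Mud}. Take
three disjoint $4$-cycles $a_ib_ia_i'b_i'$, $i\in[3]$, and split their vertices
into the triples
\[
\{a_1,a_1',a_3\},\qquad\{b_1,b_1',a_3'\},\qquad
\{a_2,a_2',b_3\},\qquad\{b_2,b_2',b_3'\}.
\]
Give the vertices of each triple the same list, consisting of color $0$ and two
colors used for no other triple. Each of these private colors has $\pi(c)=3$. If
each is used at most once, then every triple has a vertex of color $0$. In a proper
coloring, the first two triples then force color $0$ on $a_3$ or $a_3'$, and the
last two force it on $b_3$ or $b_3'$. This is impossible. The example does not
contradict Conjecture~\ref{conj:ZZ}(ii), which allows every color to be used
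$\lceil n/k\rceil$ times and which remains open in general.

\end{document}
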